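\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf WEAK ISOSPIN AND THREE GENERATIONS FROM $SL_q(2)$\\ AT A CUBE ROOT OF UNITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.4in

\noindent{\bf ABSTRACT:}
In Finkelstein's $SL_q(2)$ extension of the standard model, the left-handed fermions and the weak bosons carry factors $D^j_{mm'}$ whose indices obey the empirical rule $(j,m,m')=3(t,-t_3,-t_0)$. The parameter $q$ is real and undetermined, and an infinite tower of generations is cut off by hand. We derive the rule, determine $q$, and remove the cutoff. The main assumption is that weak isospin is the action of $SL_q(2)$ itself on the index $m$, by matrices with commuting entries. This forces $q$ to be a root of unity of odd order $\ell$ and gives $(j,m,m')=\ell\,(t,-t_3,-t_0)$ for every $t$. An irreducible state space then holds exactly $\ell$ generations. The coefficient in the rule, the denominator of electric charge, and the number of generations are therefore the same integer. The charge of the down quark and asymptotic freedom give $\ell=3$, and the only doublets are then the leptons, the quarks, and their antiparticles.

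Independently of this assumption, we show that Finkelstein's weak generators close, and that his lepton couplings are universal, if and only if $q^6=1$. For real $q\neq\pm1$ both properties fail. At $q=e^{\pm2\pi i/3}$ the algebra is still noncommutative and the action is exactly gauge invariant. Masses and mixing angles are not predicted.

\newpage

\section{Introduction}

The attempt to explain matter by knots goes back to Kelvin.$^1$ The observation that each quark and lepton charge is a sum of three constituent charges is due to Harari and Shupe.$^2$ Finkelstein$^3$ joined these ideas by attaching to each field an element $D^j_{mm'}$ of the knot algebra $SL_q(2)$. Comparing four quantum trefoils with the four families of left-handed fermions, he found
\begin{equation}
(j,m,m')=3\,(t,-t_3,-t_0), \label{rule}
\end{equation}
where $(t,t_3)$ is the weak isospin and $t_0$ is the hypercharge. He extended the relations for $m$ and $m'$ to the bosons by charge conservation, and postulated $j=3t$ in general.

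In that paper and its sequels$^{4,5,6}$ the coefficient 3 is read from the data and $q$ is real. Two difficulties follow. First, the generations are the levels of an infinite ladder. It was noted in Ref.~4 that a finite ladder needs a root of unity, but this case was set aside. Second, lepton universality drives $q$ to 1, where the algebra becomes commutative.$^7$ We shall see that when $q$ is allowed to be complex, (\ref{rule}) can be derived and both difficulties disappear.

The mathematics of $SL_q(2)$ at odd roots of unity is known. In particular its central copy of the classical $SL(2)$ (the quantum Frobenius map), its multiplets, and its finite-dimensional state spaces are not new,$^{8,9,10}$ although we prove what we need. Connes suggested that the cube root is relevant to the standard model, and later work related a finite quantum subgroup to color and to the gauge group.$^{11}$ D\c{a}browski and Reina$^{10}$ interpreted the central $SL(2)$ as spin and asked whether a spinor can be made from three fractional constituents. Kerner$^{12}$ obtained the Lorentz group from a different cubic algebra. Here the central $SL(2)$ is weak isospin, and the root of unity is a conclusion. We begin by describing the knot factors in a way that holds for all $q$.

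\section{The Knot Algebra and the Knot Factors$^{3,13}$}

The knot algebra is
\begin{equation}
\begin{array}{llll}
ab=qba & \quad bd=qdb & \quad bc=cb & \quad ad-qbc=1\\
ac=qca & \quad cd=qdc & & \quad da-q^{-1}bc=1.
\end{array}\tag{A}
\end{equation}
Throughout, $q$ is a complex number different from $0$ and $\pm1$. Put $z=bc$. Then $az=q^2za$ and $dz=q^{-2}zd$, and by induction
\begin{equation}
a^nd^n=\prod_{s=1}^n(1+q^{2s-1}z),\qquad
d^na^n=\prod_{s=1}^n(1+q^{1-2s}z). \label{prod}
\end{equation}
We use two standard facts:$^{13}$ the algebra has no zero divisors, and the monomials $a^{n_a}b^{n_b}c^{n_c}d^{n_d}$ with $n_an_d=0$ form a basis.

As in Ref.~3, the generators are called preons and a monomial is labelled by
\begin{equation}
\begin{aligned}
2j&=n_a+n_b+n_c+n_d\equiv N,\\
2m&=n_a+n_b-n_c-n_d,\\
2m'&=n_a-n_b+n_c-n_d .
\end{aligned}
\end{equation}
The relations (A) conserve $n_a-n_d=m+m'$ and $n_b-n_c=m-m'$. These are the charges of the rephasing group $U_a(1)\times U_b(1)$.

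The relations do not conserve the preon number $N$, since $ad=1+qz$. We therefore define the space $P_N$ of $N$-preon knot factors to be the polynomials of degree at most $N$, taken modulo those of lower degree. If $q$ is not a root of unity, $P_N$ is equivalent to the span of the matrix elements $D^j_{mm'}$ with $j=N/2$. The present definition avoids the $q$-Wigner coefficients, which may be singular at roots of unity.

Modulo terms of lower degree, the last two relations of (A) read $ad=qbc$ and $da=q^{-1}bc$. These and the other relations are satisfied by
\begin{equation}
a=x_1y_1,\qquad b=x_1y_2,\qquad c=x_2y_1,\qquad d=x_2y_2, \label{segre}
\end{equation}
where $x_1x_2=qx_2x_1$, $y_1y_2=qy_2y_1$, and the $x$'s commute with the $y$'s. A monomial with labels $(j,m,m')$ becomes a nonzero multiple of
\begin{equation}
D^j_{mm'}=X_mY_{m'},\qquad X_m=x_1^{j+m}x_2^{j-m},\qquad Y_{m'}=y_1^{j+m'}y_2^{j-m'}. \label{D}
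\end{equation}
There is exactly one basis monomial for each $(j,m,m')$, because the labels together with $n_an_d=0$ fix all four exponents. Hence (\ref{segre}) identifies $P_N$ with the span of the elements (\ref{D}).

The quantum group acts on the algebra through the homomorphism
\begin{equation}
\Delta T_{ik}=\sum_r T_{ir}\otimes T_{rk},\qquad
T=\begin{pmatrix}a&b\\c&d\end{pmatrix}. \label{cop}
\end{equation}
The first factor holds the coefficients of the transformation and the second holds the object transformed. Since the degree of the second factor is not raised, (\ref{cop}) acts on $P_N$. By (\ref{segre}) it leaves the $y$'s alone and acts on the $x$'s by
\begin{equation}
x_1'=ax_1+bx_2,\qquad x_2'=cx_1+dx_2, \label{act}
\end{equation}
where the coefficients obey (A) and commute with the $x$'s.

\section{Classical Multiplets}

By a multiplet we mean a nonzero subspace of $P_N$, with a fixed value of $m'$, whose elements transform among themselves under (\ref{act}). In an ordinary gauge theory the entries of a transformation matrix are numerical functions of position, so they commute. We call a multiplet {\it classical} if the entries of its transformation matrix commute with one another. We now find all classical multiplets with $N\geq1$, omitting the fixed factor $Y_{m'}$.

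We need one property of the algebra. For integers $u,v\geq1$ and a number $\lambda$,
\begin{equation}
a^ud^v=\lambda\,d^va^u\quad\Longrightarrow\quad q^{2u}=1\ \mbox{ or }\ q^{2v}=1. \label{lem}
\end{equation}
To prove it, let $p=\min(u,v)$ and $\sigma=q(q^{2p}-1)/(q^2-1)$. By (\ref{prod}), with dots for higher powers of $z$,
\[
\begin{array}{lll}
u\geq v: & a^ud^v=(1+q^{2u-2v}\sigma z+\cdots)\,a^{u-v}, & d^va^u=(1+q^{-2v}\sigma z+\cdots)\,a^{u-v},\\[4pt]
u<v: & a^ud^v=(1+\sigma z+\cdots)\,d^{v-u}, & d^va^u=(1+q^{-2v}\sigma z+\cdots)\,d^{v-u}.
\end{array}
\]
The terms without $z$ give $\lambda=1$. The terms linear in $z$ then give $\sigma\,(q^{2\max(u,v)}-1)=0$, which is (\ref{lem}).

Let $V$ be a classical multiplet. The numerical values $a=\mu$, $d=\mu^{-1}$, $b=c=0$ satisfy (A) and multiply $X_m$ by $\mu^{2m}$. Hence $V$ is spanned by some of the $X_m$. With $n_\pm=j\pm m$, Eq.~(\ref{act}) gives
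\begin{equation}
X_m'=a^{n_+}c^{n_-}\,x_1^N+\cdots+b^{n_+}d^{n_-}\,x_2^N. \label{ends}
\end{equation}
Neither displayed coefficient vanishes, so $V$ contains $x_1^N$ and $x_2^N$. Its transformation matrix therefore has $a^N,b^N,c^N,d^N$ among its entries. Three conditions follow.
\begin{description}
\item[(a)] Since $a^N$ and $d^N$ commute, (\ref{lem}) gives $q^{2N}=1$. Thus $q^2$ has a finite order $\ell\geq2$, and $\ell$ divides $N$.
\item[(b)] Suppose that $X_m$ is in $V$ and $n_\pm\geq1$. The products of the two coefficients in (\ref{ends}), taken in the two orders, are nonzero multiples of $b^{n_+}c^{n_-}a^{n_+}d^{n_-}$ and $b^{n_+}c^{n_-}d^{n_-}a^{n_+}$. The products are equal, so by (\ref{lem}) $\ell$ divides $n_+$ or $n_-$. Since $n_++n_-=N$, it divides both. This is also true if one of $n_\pm$ is zero.
\item[(c)] Since $a^Nb^N=q^{N^2}b^Na^N$, we have $q^{N^2}=1$.
\end{description}
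Now let $N$ be odd. Then $\ell$ is odd by (a). Also $q^\ell=\pm1$, and by (c) an odd power of $q^\ell$ equals 1. Therefore
\begin{equation}
q\ \mbox{ is a primitive $\ell$-th root of unity},\qquad \ell=3,5,7,\ldots \label{root}
\end{equation}

Conversely, assume (\ref{root}). The elements $a^\ell,b^\ell,c^\ell,d^\ell$ then commute with the whole algebra. This is immediate from (A) except for
\[
a^\ell d=(1+q^{2\ell-1}z)a^{\ell-1}=(1+q^{-1}z)a^{\ell-1}=da^\ell
\]
and the similar identity $d^\ell a=ad^\ell$. For $n=\ell$ the numbers $q^{2s-1}$ in (\ref{prod}) run over all $\ell$-th roots of unity, so that
\begin{equation}
a^\ell d^\ell-b^\ell c^\ell=1. \label{det}
\end{equation}
The monomial basis shows that there is no further relation among these four elements. They are therefore the coordinates of the ordinary group $SL(2)$.

If $AB=q^2BA$, the $q$-binomial theorem gives $(A+B)^\ell=A^\ell+B^\ell$. This applies to both sums in (\ref{act}), and hence
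\begin{equation}
\begin{pmatrix}x_1^\ell\\ x_2^\ell\end{pmatrix}'
=\begin{pmatrix}a^\ell&b^\ell\\c^\ell&d^\ell\end{pmatrix}
\begin{pmatrix}x_1^\ell\\ x_2^\ell\end{pmatrix}. \label{frob}
\end{equation}
This is the quantum Frobenius map.$^{8,10}$ Write $N=2\ell t$, where $2t$ is any positive integer. The $X_m$ allowed by (b) are the $2t+1$ monomials of degree $2t$ in the commuting variables $x_1^\ell$ and $x_2^\ell$. By (\ref{frob}) they form a classical multiplet, which carries the spin $t$ representation of $SL(2)$. That representation is irreducible, so it contains no smaller multiplet. We have proved the following.

\begin{quote}\it
A classical multiplet with odd preon number exists if and only if $q$ is a root of unity of odd order $\ell\geq3$. For such $q$, classical multiplets occur only when $j=\ell t$ with $2t$ an integer. There is exactly one for each $m'=-j,-j+1,\ldots,j$. It has spin $t$, and its members have $m/\ell=-t,-t+1,\ldots,t$.
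\end{quote}

\section{Isospin and Charge}

In Ref.~3 weak isospin and $SL_q(2)$ are separate symmetries, whose labels are matched by comparison with experiment. We replace this matching by the following assumption.
\begin{description}
\item[(I)] The knot factors of the left-handed fermions and of the weak bosons fill classical multiplets, and weak isospin is the transformation (\ref{act}). As in Ref.~3, a fermion has odd preon number.
\end{description}
We keep the definition of electric charge used in Ref.~3, but leave its scale open.
\begin{description}
\item[(II)] Electric charge is proportional to the $U_a(1)$ charge: $Q=-k(m+m')$.
\end{description}

Since fermions exist, (I) implies (\ref{root}). The isospin group is the $SU(2)$ subgroup of the $SL(2)$ in (\ref{frob}). We adopt the convention that $x_2^\ell$ has $t_3=+\frac12$. Then Section 3 gives $j=\ell t$ and $m=-\ell t_3$.

The hypercharge is defined by $Q=e(t_3+t_0)$, so that by (II)
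\[
t_0=\Big(\frac1\ell-\frac ke\Big)m-\frac ke\,m' .
\]
It must be the same for all members of a multiplet. Hence $k=e/\ell$, and
\begin{equation}
(j,m,m')=\ell\,(t,-t_3,-t_0),\qquad Q=-\frac e\ell\,(n_a-n_d). \label{law}
\end{equation}
All three relations hold for every $t$, with a common coefficient. No measured charge has been used.

\section{The Number of Generations}

In the knot model the members of a family, such as $(e,\mu,\tau)$, are the states $D^j_{mm'}|n\rangle$, where the $|n\rangle$ are the common eigenstates of $b$ and $c$. We keep this interpretation. In place of the cutoff $n\leq2$ we assume:
\begin{description}
\item[(III)] The state space is an irreducible representation of (A) on which the knot factors of $W^\pm$ do not vanish.
\end{description}

By (\ref{law}) these factors are $a^\ell b^\ell$ and $c^\ell d^\ell$. Schur's lemma holds for any complex algebra with a countable basis, so the central elements $a^\ell,b^\ell,c^\ell,d^\ell$ act as numbers. By (III) these numbers are not zero. Thus $a,b,c,d$ are invertible, and the commuting operators $b$ and $c$ are diagonalizable.

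Let $|0\rangle$ be a common eigenstate of $b$ and $c$, with eigenvalues $\beta$ and $\gamma$. Write $d^\ell=\delta^\ell$ and $|n\rangle=\delta^{-n}d^n|0\rangle$. Then $|n+\ell\rangle=|n\rangle$, and (A) gives
\begin{equation}
\begin{aligned}
b|n\rangle&=q^n\beta\,|n\rangle, &\qquad d|n\rangle&=\delta\,|n+1\rangle,\\
c|n\rangle&=q^n\gamma\,|n\rangle, & a|n\rangle&=\delta^{-1}(1+q^{2n-1}\beta\gamma)\,|n-1\rangle .
\end{aligned}\label{cyc}
\end{equation}
The states $|0\rangle,\ldots,|\ell-1\rangle$ are independent, because $b$ has distinct eigenvalues on them. Their span is invariant and is therefore the whole space. Conversely, (\ref{cyc}) satisfies (A) and (III) whenever $\beta\gamma\delta\neq0$ and $(\beta\gamma)^\ell\neq-1$. These are the known cyclic representations.$^9$

Every monomial is invertible on this space, so each family has exactly $\ell$ independent states. If $n_g$ is the number of generations, (\ref{law}) becomes our main result.

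\begin{quote}\it
Under {\rm (I)--(III)}, $n_g$ is finite and odd, $q$ is a primitive $n_g$-th root of unity, the unit of electric charge is $e/n_g$, and
\end{quote}
\begin{equation}
(j,m,m')=n_g\,(t,-t_3,-t_0). \label{main}
\end{equation}

\section{The Elementary Fermions and Weak Bosons}

The down quark has charge $-e/3$, which must be a multiple of $e/n_g$. Therefore
\begin{equation}
n_g=3,\ 9,\ 15,\ldots
\end{equation}
There are at least $2n_g$ quark flavors, and chromodynamics is asymptotically free only with 16 flavors or fewer. (Asymptotic freedom is used in the same way in the $SU(3)\times SU(3)\times U(1)$ models, where the divisibility of $n_g$ by 3 comes from anomalies.$^{14}$) Hence
\begin{equation}
n_g=3,\qquad q=e^{\pm2\pi i/3}, \label{three}
\end{equation}
and (\ref{main}) is the rule (\ref{rule}). Since a doublet has $N=n_g$, one also reaches (\ref{three}) directly from the hypothesis of Ref.~3 that the fermions are trefoils, $N=3$.

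By Section 3 there are now exactly four doublets. They are listed in Table 6.1.

\begin{center}
{\bf Table 6.1}\\[6pt]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cccccc}
$m'$ & $t_0$ & $t_3=+\frac12$ & $t_3=-\frac12$ & $Q/e$ & Quantum numbers of\\ \hline
$\frac32$ & $-\frac12$ & $c^3$ & $a^3$ & $(0,-1)$ & $(\nu,e)$\\
$-\frac12$ & $\frac16$ & $cd^2$ & $ab^2$ & $(\frac23,-\frac13)$ & $(u,d)$\\
$\frac12$ & $-\frac16$ & $c^2d$ & $a^2b$ & $(\frac13,-\frac23)$ & $(\bar d,\bar u)$\\
$-\frac32$ & $\frac12$ & $d^3$ & $b^3$ & $(1,0)$ & $(\bar e,\bar\nu)$
\end{tabular}
\end{center}

The first two rows are the four quantum trefoils of Ref.~3, and the last two are their antiparticles. The other eight elements of $D^{3/2}$, which have $m=\pm\frac12$, belong to no classical multiplet. In Ref.~3 they are removed by a postulated correspondence with classical knots, which is no longer needed for this purpose. Their absence is also the Harari--Shupe rule that a fermion is made entirely of $(c,d)$ or entirely of $(a,b)$. Harari and Seiberg$^{15}$ obtained that rule from an additional hypercolor group.

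There is exactly one triplet with $t_0=0$. It is represented by
\begin{equation}
D_+=c^3d^3,\qquad D_3=a^3d^3+b^3c^3=1+2z^3,\qquad D_-=a^3b^3, \label{W}
\end{equation}
and these are the $j=3$ factors assigned to $W^+,W^3,W^-$ in Ref.~3. The representations $j=\frac12$ and $j=1$ contain no classical multiplet. Under (I), single preons and preon pairs therefore cannot be isospin multiplets of the gauge theory.

\section{The Electroweak Interactions}

We now reach the same value of $q$ by a second route. In this section we drop (I) and (III), and take the model of Ref.~3 as it stands, with complex $q$. Its vector potential is $igW^k_\mu\tau_k$, where
\begin{equation}
\tau_k=c_kt_kD_k,\qquad k=+,-,3. \label{tau}
\end{equation}
Here $t_\pm=\frac12(\sigma_1\pm i\sigma_2)$, $t_3=\frac12\sigma_3$, the $c_k$ are nonzero numbers, $D_\pm$ are the monomials in (\ref{W}), and $D_3$ is a polynomial in $z$. The state space is generated from a common eigenstate $|0\rangle$ of $b$ and $c$. On $|n\rangle=d^n|0\rangle$ the element $z$ has the value $z_n=q^{2n}z_0$. By (\ref{prod}),
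\begin{equation}
D_+D_-=F(z)\equiv z^3(1+q^{-1}z)(1+q^{-3}z)(1+q^{-5}z).
\end{equation}

The lepton states are $e_n=a^3|n\rangle$ and $\nu_n=c^3|n\rangle$. They satisfy
\begin{equation}
D_-\nu_n=z_n^3\,e_n,\qquad D_+e_n=\prod_{s=1}^3(1+q^{1-2s}z_n)\,\nu_n. \label{amp}
\end{equation}
The product of these two amplitudes is $F(z_n)$, however the states are normalized. It is the squared charged-current coupling of the $n$-th lepton, up to a common constant. For real $q$ it is also the lepton form factor (5.6) of Ref.~3.

We suppose that $e,\mu,\tau$ all interact, so that $F(z_n)\neq0$ for $n=0,1,2$. Then $|1\rangle$ and $|2\rangle$ are nonzero, because $a|n\rangle=(1+q^{-1}z_n)|n-1\rangle$. The six lepton states are nonzero as well, since $b^3\nu_n$ and $d^3e_n$ are nonzero multiples of $|n\rangle$.

A gauge transformation generated by the $\tau_k$ must carry the potential into another of the same form, with numerical components $W^k_\mu$. The $\tau_k$ must therefore close under commutation. We shall show that the following statements are equivalent.
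\begin{description}
\item[(a)] {\it Closure:} $\tau_+$, $\tau_-$ and some isospin-diagonal operator span a Lie algebra.
\item[(b)] {\it Universality:} $F(z_0)=F(z_1)=F(z_2)$.
\item[(c)] $q^6=1$.
\end{description}

Assume (a). Since $\tau_+^2=0$, we have $[[\tau_+,\tau_-],\tau_+]=2\tau_+\tau_-\tau_+$. This matrix has only an upper right entry, so it must be a multiple of $\tau_+$. Thus
\begin{equation}
D_+D_-D_+=\kappa D_+ \label{clos}
\end{equation}
for some number $\kappa$. Applying this to $e_n$ and using (\ref{amp}) gives $F(z_n)=\kappa$, which is (b).

Assume (b). For $n=0$ and $n=1$,
\[
1=\frac{F(z_{n+1})}{F(z_n)}=q^6\,\frac{1+qz_n}{1+q^{-5}z_n},
\]
or
\begin{equation}
(q^6-1)\,\big[1+(q+q^{-5})z_n\big]=0. \label{fac}
\end{equation}
Since $z_0\neq z_1$, the bracket cannot vanish for both values of $n$. This gives (c). The ratio used here was found, in an equivalent form, by Finkelstein and Cadavid.$^7$ They took $q$ real and obtained only the commutative solution.

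Assume (c). Then $q^2$ is a primitive cube root of unity, $z^3$ is central, and (\ref{prod}) gives $a^3d^3=d^3a^3=1+q^3z^3$. Therefore
\begin{equation}
D_+D_-=D_-D_+=z^3(1+q^3z^3).
\end{equation}
This element is central, so it equals $F(z_0)$ on the whole state space. Hence $[\tau_+,\tau_-]=2c_+c_-F(z_0)\,t_3$ and $[t_3,\tau_\pm]=\pm\tau_\pm$. This is (a), and the equivalence is proved.

Gauge transformations generated by the undeformed $t_k$ lead to the same restriction. In that case $[t_-,\tau_+]=-2c_+t_3D_+$ must be a multiple of $\tau_3$. Then $D_+$ commutes with $z$, whereas $zD_+=q^6D_+z$.

For real $q\neq\pm1$ and an infinite ladder, closure cannot be restored by giving $W^\pm$ other values of $j$. The most general factors with the required $U_a\times U_b$ charges are $D_-=a^3b^3g(z)$ and $D_+=h(z)c^3d^3$, with nonzero polynomials $g$ and $h$. For all large $n$, $D_+|n\rangle$ is a nonzero multiple of $|n+3\rangle$. Then (\ref{clos}) makes the nonconstant polynomial $hFg$ equal to $\kappa$ at infinitely many points, which is impossible.

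Of the solutions of (c), those with $q^3=-1$ give at least six generations. Indeed $d$ is invertible, because $a^3d^3=d^3a^3$ is a nonzero number, and $b$ has six distinct eigenvalues on $|0\rangle,\ldots,|5\rangle$. Thus

\begin{quote}\it
Among all $q\neq0,\pm1$, only $q=e^{\pm2\pi i/3}$ allows the model of Ref.~3 to have universal lepton couplings and a state space of exactly three generations.
\end{quote}

\noindent The gauge invariant action at this value of $q$ is given in the Appendix.

\section{Integral and Fractional Charges}

We return to (\ref{three}). Multiplets were defined at fixed preon number. When the terms of lower degree are kept, leptons and quarks behave differently. Using $1+q+q^2=0$ in (\ref{cop}), one finds
\begin{align}
\Delta(a^3)&=a^3\otimes a^3+b^3\otimes c^3,\\
\Delta(ab^2)&=a^3\otimes ab^2+b^3\otimes cd^2-a^2b\otimes b+ab^2\otimes d .
\end{align}
The lepton doublet closes exactly, while the quark doublet closes only modulo single preons. (A similar failure to split occurs in the tensor products of Ref.~10.) The general rule is the following.

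\begin{quote}\it
A classical multiplet has representatives in the algebra that transform exactly among themselves if and only if its charges are integer multiples of $e$.
\end{quote}

Suppose that representatives $f_m$ of the $D^j_{mm'}$ satisfy $\Delta f_m=\sum_\mu U_{m\mu}\otimes f_\mu$. Reducing the second factor to $P_N$ shows that $U$ is the spin $t$ matrix formed from $a^3,b^3,c^3,d^3$. Now set $a=d=1$ and $b=c=0$ in the second factor. By (\ref{cop}) the left side becomes $f_m$, so $f_m$ is a numerical combination of the $U_{m\mu}$. Each of its terms then has $n_a-n_d$ divisible by 3, and $Q/e$ is an integer by (\ref{law}).

Conversely, let $Q/e$ be an integer. Then $j-m'=(j+m)-(m+m')$ is divisible by 3, so $m'$ labels a column of $U$. Since $\Delta U_{mm'}=\sum_\mu U_{m\mu}\otimes U_{\mu m'}$, this column closes exactly. Each $U_{mm'}$ is a sum, with positive coefficients, of monomials in the cubes with labels $(j,m,m')$. These monomials are all equal in $P_N$, where $a^3d^3=b^3c^3$. Hence $U_{mm'}$ represents a nonzero multiple of $D^j_{mm'}$, as required.

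The multiplets that close exactly thus have the charges allowed to color singlets. This is an algebraic statement, and we do not claim that it explains confinement.

\section{Summary and Comments}

The relation $(j,m,m')=3(t,-t_3,-t_0)$ has been derived from the assumption that weak isospin is the action of $SL_q(2)$ on the knot factors, together with the model's definition of electric charge and the value of one integer. On an irreducible state space that integer is the number of generations. Table 9.1 compares the results with the earlier form of the model.

\begin{center}
{\bf Table 9.1}\\[6pt]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
 & Real $q\neq\pm1$ & Under (I)--(III)\\ \hline
$(j,m,m')\propto(t,-t_3,-t_0)$ & empirical, then postulated & derived for all $t$\\
Coefficient & fitted & equal to $n_g$\\
States with $j=\frac32$, $m=\pm\frac12$ & excluded by postulate & not classical\\
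Generations & infinite, cut off by hand & three, by (\ref{three})\\
$q$ & free & $e^{\pm2\pi i/3}$\\
Closure of the $\tau_k$ & fails & exact\\
Lepton universality & at best approximate & exact
\end{tabular}
\end{center}

A fourth sequential generation would rule the model out. Any new multiplet obeying (I) must have $|t_0|\leq t$, with $3(t-t_0)$ an integer. Other algebraic accounts of three generations start from a chosen algebra with a threefold symmetry.$^{16}$ In the present account the number is tied to the denominator of the quark charges.

The results have definite limits. Assumptions (I)--(III) define the model and are not derived from a preon dynamics. Color and the chirality of the weak interaction are inputs. As in the earlier work, the right-handed fermions and the Higgs field do not obey (\ref{rule}).

The complex value of $q$ also has two costs. The identification $\bar a=d$, $\bar b\propto c$ must be given up, because the conjugate of $ab=qba$ would be $cd=\bar q\,dc$. Adjoints are instead taken in the three-dimensional state space. In addition, the proposal$^{5,7}$ that masses are proportional to $\langle n|\bar DD|n\rangle$ cannot be kept, since $a^3$ is now a number and the charged leptons would be degenerate. Masses and mixing angles remain free parameters. The knot algebra then accounts for the quantum numbers of the doublets and for their replication, and it leaves the standard amplitudes unchanged.

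\section{Appendix}

We construct the action at $q=e^{\pm2\pi i/3}$ and verify its invariance. Take the state space (\ref{cyc}) with $z_0=\beta\gamma$ and $z_0^3\neq0,-1,-\frac12$. Let the three states $|n\rangle$ be orthonormal. The factors (\ref{W}) act as the nonzero numbers
\begin{equation}
D_+=\gamma^3\delta^3,\qquad D_3=1+2z_0^3,\qquad D_-=\beta^3\delta^{-3}(1+z_0^3).
\end{equation}
Choose $c_k=1/D_k$ in (\ref{tau}). Then $\tau_k=t_k$ on the state space, and the field strength has the Yang--Mills form. The additional term $\hat W_{\mu\lambda}$ in Eq.~(12.7) of Ref.~3 arises from $[D_+,D_-]$, and it now vanishes.

By (\ref{cyc}) the fermion factors $D_f$ act as follows:
\begin{equation}
\begin{aligned}
c^3|n\rangle&=\gamma^3\,|n\rangle,\\
a^3|n\rangle&=\delta^{-3}(1+z_0^3)\,|n\rangle,\\
cd^2|n\rangle&=q^{n+2}\gamma\delta^2\,|n-1\rangle,\\
ab^2|n\rangle&=q^{2n}\beta^2\delta^{-1}(1+q^{2n-1}z_0)\,|n-1\rangle .
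\end{aligned}
\end{equation}
In the third line we have used $|n+2\rangle=|n-1\rangle$. The two members of each doublet therefore shift $n$ by the same amount. Call the numerical coefficients $\lambda_{fn}$. None of them vanishes, and we define the normalized knotted fields
\begin{equation}
\Psi_f(x)=\sum_{n=0}^2\psi_{fn}(x)\,\lambda_{fn}^{-1}D_f|n\rangle. \label{field}
\end{equation}
For $f$ and $f'$ in the same doublet, the form factors are
\begin{equation}
\frac{\langle n'|D_{f'}^\dagger\,c_kD_k\,D_f|n\rangle}{\bar\lambda_{f'n'}\,\lambda_{fn}}=\delta_{n'n}. \label{ff}
\end{equation}
Since $c_kD_k=1$, the same expression normalizes the kinetic terms.

Following Ref.~5, give each right-handed field $R_f$ the knot factor of its left-handed partner and make it a singlet of the gauged isospin. Let the Higgs doublet $\varphi$ carry no knot factor, and let the quarks carry the usual color index. With $L$ denoting a left-handed doublet of fields (\ref{field}), take
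\begin{equation}
{\cal L}=\sum_L i\bar L\gamma^\mu\nabla_\mu L+\sum_f i\bar R_f\gamma^\mu\nabla_\mu R_f
-\sum_f\big(\bar L\varphi_fG_fR_f+\mbox{h.c.}\big)+{\cal L}_B. \label{lag}
\end{equation}
Each bilinear includes the scalar product of the state space. On the doublets, $\nabla_\mu$ contains $igW^k_\mu\tau_k$ as well as the standard hypercharge and gluon terms. In the mass term, $L$ is the doublet containing $f$, $\varphi_f$ is $\varphi$ or its charge conjugate, and $G_f$ is any operator on the state space. ${\cal L}_B$ is the gauge and Higgs Lagrangian, formed with the same $\tau_k$ and evaluated on $|0\rangle$.

By (\ref{ff}) and $\tau_k=t_k$, Eq.~(\ref{lag}) written in terms of the $\psi_{fn}$ is the Lagrangian of the standard model with three generations, Dirac neutrinos, and arbitrary $3\times3$ Yukawa matrices. It is therefore Hermitian, free of gauge anomalies, and exactly invariant under local $SU(3)\times SU(2)\times U(1)$.

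It remains to check $U_a(1)\times U_b(1)$. By Table 6.1 and (\ref{W}), every knotted field has
\begin{equation}
n_a-n_d=-3\,Q/e,\qquad n_b-n_c=-3\,\big[Q/e-(\mathsf B-\mathsf L)\big],
\end{equation}
where $\mathsf B$ and $\mathsf L$ are the baryon and lepton numbers. Let $\varphi$ be rephased according to the same formulas. Both rephasings are then generated by $Q$ and $\mathsf B-\mathsf L$, which are symmetries of (\ref{lag}).

\vskip0.5cm
\noindent{\bf References}

\begin{enumerate}
\item Thomson, W., {\it Proc. R. Soc. Edinb.} {\bf 6}, 94 (1867).
\item Harari, H., {\it Phys. Lett.} B{\bf 86}, 83 (1979); Shupe, M.A., {\it Phys. Lett.} B{\bf 86}, 87 (1979).
\item Finkelstein, R.J., {\it A Possible $SL_q(2)$ Substructure of the Standard Model}, arXiv:0912.3552.
\item Finkelstein, R.J., arXiv:1011.2545, Section 7.
\item Finkelstein, R.J., arXiv:1205.1026.
\item Finkelstein, R.J., arXiv:1108.0438; arXiv:1511.07919.
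\item Finkelstein, R.J. and Cadavid, A.C., {\it Int. J. Mod. Phys.} A{\bf 21}, 4269 (2006), arXiv:hep-th/0507022, Sections 6 and 9.
\item Lusztig, G., {\it Contemp. Math.} {\bf 82}, 59 (1989); Parshall, B. and Wang, J.-P., {\it Mem. Amer. Math. Soc.} {\bf 89}, no. 439 (1991).
\item De Concini, C. and Lyubashenko, V., {\it Adv. Math.} {\bf 108}, 205 (1994).
\item D\c{a}browski, L. and Reina, C., {\it Quantum Spin Coverings and Statistics}, arXiv:math/0208088.
\item Connes, A., {\it Commun. Math. Phys.} {\bf 182}, 155 (1996); Coquereaux, R., arXiv:hep-th/9610114; D\c{a}browski, L., Nesti, F. and Siniscalco, P., arXiv:hep-th/9705204.
\item Kerner, R., {\it Acta Polytechnica} {\bf 50}, no. 3 (2010).
\item Klimyk, A. and Schm\"udgen, K., {\it Quantum Groups and Their Representations}, Springer (1997), Chapter 4; Brown, K.A. and Goodearl, K.R., {\it Lectures on Algebraic Quantum Groups}, Birkh\"auser (2002), Part I.
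\item Pisano, F. and Pleitez, V., {\it Phys. Rev.} D{\bf 46}, 410 (1992); Frampton, P.H., {\it Phys. Rev. Lett.} {\bf 69}, 2889 (1992).
\item Harari, H. and Seiberg, N., {\it Phys. Lett.} B{\bf 98}, 269 (1981).
\item Gresnigt, N., arXiv:2609.10569, and references therein.
\end{enumerate}

\end{document}
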